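\documentclass[aps,amssymb,amsmath,amsfonts]{revtex4}
\usepackage{amsthm,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathfrak{B}}

\begin{document}

\title{Volume of accessible maps in groups and semigroups of classical or quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine what fraction of a set of channels can be reached by a dynamical
semigroup. For any finite group of channels whose convex hull has dimension $d$,
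the accessible maps fill at least $3^{-d}$ of its volume. If the $g$ elements of
the group are linearly independent, the fraction equals
$(g!/g^g)\exp[(\iota-r)/(12g)]\,(1+O(1/g))$, uniformly over all finite groups.
Here $\iota$ counts the square roots of the neutral element and $r$ the real
conjugacy classes. Going beyond groups, we prove that a uniformly random quantum
channel on an $N$-level system is Markovian with probability
$\exp[-N^4+O(N^3\log N)]$, and that a uniformly random stochastic or bistochastic
matrix of order $N$ is embeddable with probability
$\exp[-N^2+O(N^{3/2}\log N)]$.
\end{abstract}

\maketitle

\section{Introduction}

A memoryless and time-homogeneous evolution of an open $N$-level system is a
semigroup $\e^{tX}$. According to Gorini, Kossakowski, Sudarshan \cite{GKS76}
and Lindblad \cite{Li76}, its generator reads
\begin{equation}\label{gkls}
X(\rho)=\Lambda(\rho)-\tfrac12\{\Lambda^*(I),\rho\}-i[H,\rho],
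\end{equation}
with $\Lambda$ completely positive and $H$ Hermitian. A channel of the form
$\e^X$ is called {\sl Markovian}. Its classical counterpart, a stochastic matrix
equal to the exponential of a rate matrix, is called {\sl embeddable}
\cite{K62,D10}. Recognizing such maps is NP-hard \cite{CEW12}. One may still ask
how many of them there are.

The available answers concern mostly small systems. Wolf, Eisert, Cubitt and
Cirac reported that about $2\%$ of qubit channels are Markovian \cite{WECC08},
and a related question for two-step qubit dynamics was recently studied by
sampling \cite{BMS26}. On the classical side, volumes were computed for Kimura
matrices and for some other symmetric group-based models \cite{RF18,AKK21}, and
estimated by sampling for general matrices of order four \cite{CFR23}.

A convenient variant of the problem is {\sl accessibility} \cite{SAPZ20}, in
which one fixes a set $S$ of channels and admits the generators $t(\Phi-\1)$ with
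$\Phi\in S$. Accessible Pauli channels \cite{DZP18,PRZ19} fill $3/32$ of the
tetrahedron, and for Weyl channels the fraction was observed to decrease with the
dimension \cite{SAPZ20}. The work closest to ours is that of Sadri, Shahbeigi,
Pucha{\l}a and \.Zyczkowski \cite{SSPZ22}, who took for $S$ the convex hull of a
finite group. They proved that the accessible set has positive volume. They also
evaluated this volume for planar cyclic groups, for $\mathsf Z_4$, and for
$\mathsf Z_2^k$, where it equals $g!/g^g$ with $g=2^k$. Their non-abelian example,
the Birkhoff polytope of order three, was treated numerically. To our knowledge,
the rate of decay of the volume has not been established for general groups, for
all quantum channels, or for all stochastic matrices.

The purpose of this work is to find it. We replace the positivity theorem of
\cite{SSPZ22} by an explicit bound valid for every finite group in every
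representation (Theorem~\ref{universal}). For linearly independent group elements
we find the asymptotic volume including its constant factor
(Theorem~\ref{groups}). For the full sets of quantum and classical channels,
unital or not, we find the exact exponential rate (Theorem~\ref{main}). In the
last two theorems the outcome is the same: asymptotically, accessibility costs a
factor $1/\e$ per real parameter of the channel.

The paper is arranged as follows. Section~\ref{general} expresses the volume
through the Jacobian of the exponential map. Finite groups are treated in
Section~\ref{sec:groups}, and the sets of all channels in Section~\ref{sec:all}.
Consequences for Markov chains are collected in Section~\ref{classical}, and open
problems in Section~\ref{conclusion}. Two lemmas needed for Theorem~\ref{main}
are proved in the Appendices.

\section{General picture}\label{general}

Let $S$ be a compact convex set of channels which contains the identity map $\1$
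and is closed under composition. We regard channels as real linear operators on
Hermitian matrices, with the Hilbert--Schmidt scalar product. The symbols
$\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ stand for the operator, trace and
Hilbert--Schmidt norms. Put
\begin{equation}
V=\operatorname{span}(S-\1),\qquad d=\dim V,\qquad
W=\{t(\Phi-\1):t\ge0,\ \Phi\in S\}.
\end{equation}
The set of accessible maps is $\mathcal A=\exp(W)\subset S$, and we study its
relative volume $v=\vol\mathcal A/\vol S$, measured in $d$ dimensions.

Define
\begin{equation}\label{E}
E(a,b)=\int_0^1\e^{ua+(1-u)b}\,du=\frac{\e^a-\e^b}{a-b}
=\e^{(a+b)/2}s(a-b),\qquad s(z)=\frac{\sinh(z/2)}{z/2}.
\end{equation}
The space $V$ is an algebra. The derivative of $\exp:V\to\1+V$ at $X$ is
$Z\mapsto\int_0^1\e^{uX}Z\e^{(1-u)X}du$, which is the function $E$ of the
commuting operators of left and right multiplication by $X$. Let $J(X)$ be the
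modulus of its determinant. For any Borel set $U\subset V$ we have
\begin{equation}\label{area}
\vol\exp(U)\le\int_UJ(X)\,dX .
\end{equation}
Equality holds if all elements of $U$ have their spectra in the strip
$|\im z|<\pi$, since the principal logarithm then inverts the exponential. This
applies in particular to $U=S-\1$.

\begin{lemma}\label{scalar}
(a) One has $|E(a,b)|\le E(\re a,\re b)$, and $E(-p,-q)\le1/(\e\sqrt{pq})$ for
$p,q>0$.

(b) If $|\im z|\le2$, then $\log|s(z)|\ge\frac14(\im z)^2\log\sin1$.

(c) On the real line $f=\log s$ is even and convex, $|f'|\le1/2$, and
$f(t)\le t^2/24$.
\end{lemma}

\begin{proof}
The first claim in (a) is read off from the integral in \eqref{E}. For the
second, insert $\e^{-x}\le1/(\e x)$ into this integral and recall that the
logarithmic mean is at least the geometric mean. For (b), note that
\[
|s(2x+2iy)|^2=\frac{\sinh^2x+\sin^2y}{x^2+y^2}\ge\frac{\sin^2y}{y^2},
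\]
and that $-\log(\sin y/y)$ is a power series in $y^2$ with positive coefficients
and no constant term. In (c), $s$ is the moment generating function of the
uniform distribution on $[-\frac12,\frac12]$, which gives the first three
properties. The last follows by comparing the Taylor coefficients of $s(t)$ and
$\e^{t^2/24}$.
\end{proof}

We shall use twice the theorem of Ky Fan \cite{Bh97}: the real parts of the
eigenvalues of a matrix are majorized by the eigenvalues of its Hermitian part.

\section{Volume of the set of accessible maps for a finite group}\label{sec:groups}

Let $S$ be the convex hull of a group $\{\Phi_a\}_{a\in G}$ of $g\ge2$ unitary
channels or permutation matrices. Denote by $\mathcal R$ the set of non-trivial
irreducible representations $\pi$ of $G$ which occur in $a\mapsto\Phi_a$, and by
$d_\pi$ their dimensions. The complexification of $V$ is the direct sum of full
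matrix algebras of orders $d_\pi$, so $d=\sum_{\pi\in\mathcal R}d_\pi^2$. If
$\lambda^\pi_i$ are the eigenvalues of the block $\pi(X)$, then \eqref{E} gives
\begin{equation}\label{JG}
J(X)=\exp\Big(\sum_{\pi\in\mathcal R}d_\pi\Tr\pi(X)\Big)F(X),\qquad
F(X)=\prod_{\pi\in\mathcal R}\prod_{i,j=1}^{d_\pi}
\big|s(\lambda^\pi_i-\lambda^\pi_j)\big| .
\end{equation}
For an abelian group $F=1$.

\begin{theorem}\label{universal}
For every finite group of channels,
\begin{equation}
v\ge\Big(\frac{\sqrt{\sin1}}{\e}\Big)^d>3^{-d}.
\end{equation}
If the group is abelian, then $v\ge\e^{-d}$.
\end{theorem}

\begin{proof}
Let $\Psi$ be uniformly distributed in $S$. The equality case of \eqref{area} and
Jensen's inequality give $\log v\ge\E\log J(\Psi-\1)$. Multiplication by
$\Phi_a$ is an isometry of $S$, so it fixes the centroid $\E\Psi$. Hence
$\E\Psi=g^{-1}\sum_a\Phi_a$, which vanishes in every $\pi\in\mathcal R$. The
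exponent in \eqref{JG} therefore has mean $-d$. Since $|\im\lambda_i^\pi|\le1$,
we have $\sum_{i,j}(\im\lambda^\pi_i-\im\lambda^\pi_j)^2\le2d_\pi^2$, and
Lemma~\ref{scalar}(b) yields $\log F\ge\frac d2\log\sin1$.
\end{proof}

Assume now that the $\Phi_a$ are linearly independent. Then $S$ is a simplex,
$d=g-1$, and $\mathcal R$ contains all non-trivial irreducible representations.
Every finite group has such a realization, with the matrices of the regular
representation as Kraus operators. Let $\iota$ be the number of solutions of
$a^2=1$ in $G$, and let $r$ be the number of conjugacy classes closed under
inversion.

\begin{theorem}\label{groups}
For a group of $g$ linearly independent channels,
\begin{equation}\label{groupformula}
v=\frac{g!}{g^g}\,\exp\Big(\frac{\iota-r}{12g}\Big)\big(1+O(1/g)\big),
\end{equation}
with an absolute implied constant. If the group is abelian, then
\begin{equation}\label{abelian}
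\frac{g!}{g^g}\big(1-g\,\e^{-2.4g}\big)\le v\le\frac{g!}{g^g}.
\end{equation}
\end{theorem}

\begin{proof}
Write $X=\sum_{a\ne1}x_a(\Phi_a-\1)$. In these coordinates $W$ is the positive
orthant and $\vol S=1/(g-1)!$. The character of the regular representation gives
$\sum_{\pi\in\mathcal R}d_\pi\Tr\pi(X)=-g\sum_{a\neq1}x_a$. Let therefore
$x_a=\xi_a/g$, with independent exponential variables $\xi_a$ of mean one. It is
convenient to include also $x_1$, on which $X$ does not depend. By \eqref{area}
and \eqref{JG},
\begin{equation}\label{sandwich}
\E[F\,1_\Omega]\le\frac{g^g}{g!}\,v\le\E F
\end{equation}
for any event $\Omega$ on which the spectrum of $X$ lies in the strip
$|\im z|<\pi$.

{\sl Abelian groups.} The eigenvalue belonging to a non-real character $\chi$
satisfies $g\im\lambda^\chi=\sum(\xi_a-\xi_{a^{-1}})\im\chi(a)$. The sum runs
over unordered pairs $\{a,a^{-1}\}$, and over these pairs
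$\sum(\im\chi(a))^2=g/4$. For $0<t<1$ we get
\[
\E\,\e^{tg\im\lambda^\chi}=\prod\big[1-t^2(\im\chi(a))^2\big]^{-1}
\le(1-t^2)^{-g/4}.
\]
With $t=0.9$ this shows that $\im\lambda^\chi\ge\pi$ has probability at most
$\e^{-2.4g}$. The spectrum is symmetric under conjugation, so a union bound over
$\chi$ proves \eqref{abelian}.

{\sl A moment bound.} For a general group let $H_\pi$ be the Hermitian part of
$\sum_ax_a\pi(a)$, and let $\ad H=[H,\cdot\,]$. The function
$\sum_{i,j}f(h_i-h_j)$ is convex and symmetric. Thus Lemma~\ref{scalar} and Ky
Fan's theorem give $\log F\le\sum_\pi\Tr f(\ad H_\pi)$. Split $x=x'+x''$ into
non-negative vectors, and $H_\pi=H'_\pi+H''_\pi$ accordingly. By
Lemma~\ref{scalar}(c),
\[
\Tr f(\ad H_\pi)\le\tfrac1{24}\|\ad H'_\pi\|_2^2+\tfrac12\|\ad H''_\pi\|_1
\le\tfrac1{12}d_\pi\|H'_\pi\|_2^2+\tfrac12d_\pi^2\|H''_\pi\|.
\]
Here we used that the mean distance between two independent copies of a variable
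in $[-1,1]$ is at most one. Sum over $\pi$, using the Plancherel formula and
$\|H''_\pi\|\le\sum_ax''_a$, and assign each coordinate to the better of the two
parts. The result is
\begin{equation}\label{Fbound}
\log F\le\sum_a\min\Big(\frac{\xi_a^2}{12g},\frac{\xi_a}2\Big).
\end{equation}
Since $\e^u\le1+u\e^u$, it follows that
\begin{equation}\label{moment}
\E F^{3/2}\le\Big(1+\frac{\E\,\xi^2\e^{3\xi/4}}{8g}\Big)^g
=\Big(1+\frac{16}g\Big)^g\le\e^{16}.
\end{equation}

{\sl Typical generators.} Put $z_a=x_a-1/g$ and $Z_\pi=\sum_az_a\pi(a)$. For
$\pi\in\mathcal R$ the matrices $Z_\pi$ and $\pi(X)$ differ by a real multiple of
the identity. Summing over all irreducible representations, define
\[
Q_2=\frac1{12}\sum_\pi\big[d_\pi\Tr Z_\pi^2-(\Tr Z_\pi)^2\big]
=\frac1{24}\sum_{\pi,i,j}(\lambda^\pi_i-\lambda^\pi_j)^2,\qquad
Q_4=\sum_\pi d_\pi\Tr(Z_\pi^\dagger Z_\pi)^2 .
\]
The orthogonality relations give
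$Q_2=\frac g{12}\langle z,\mathsf P(1-\Pi)z\rangle$, where
$(\mathsf Pz)_a=z_{a^{-1}}$ and $\Pi$ projects onto class functions. The matrix
$\mathsf P(1-\Pi)$ is a symmetric contraction with trace $\iota-r$. The $z_a$ are
independent and centred, with $\E z_a^2=g^{-2}$ and $\E z_a^4=9g^{-4}$. Hence
\begin{equation}\label{Q2}
\E Q_2=\kappa:=\frac{\iota-r}{12g},\qquad
\operatorname{Var}Q_2\le\frac1{18g}.
\end{equation}
Similarly $Q_4=g\sum z_az_bz_cz_h$, summed over $a^{-1}bc^{-1}h=1$. Only terms
with paired indices have a non-zero mean, so
$\E Q_4\le g(3g^2+9g)g^{-4}=O(1/g)$.

Let $\Omega_1=\{\sum_a\xi_a^2\le3g\}$ and $\Omega=\Omega_1\cap\{Q_4\le1\}$. The
sixth moment of $\sum_a(\xi_a^2-2)$ is $O(g^3)$, so $\Omega_1$ fails with
probability $O(g^{-3})$. By \eqref{moment} and H\"older's inequality, its
complement contributes $O(1/g)$ to $\E F$. The same holds for
$\Omega_1\setminus\Omega$, which has probability $O(1/g)$ and on which
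$F\le\e^{1/4}$ by \eqref{Fbound}.

On $\Omega$ we have $\|Z_\pi\|\le1$, so \eqref{sandwich} applies, and $Q_2$ is
bounded. Moreover, $\log s(z)=z^2/24+O(|z|^4)$ for $|z|\le2$. The sum of the
fourth powers of the moduli of the eigenvalues of $Z_\pi$ is at most
$\Tr(Z_\pi^\dagger Z_\pi)^2$. Thus $\log F=Q_2+O(Q_4)$ on $\Omega$, and
\[
F=\e^\kappa\big[1+(Q_2-\kappa)+O\big((Q_2-\kappa)^2+Q_4\big)\big].
\]
By \eqref{Q2} and the Cauchy--Schwarz inequality,
$\E[(Q_2-\kappa)1_\Omega]=-\E[(Q_2-\kappa)1_{\Omega^c}]=O(1/g)$. Both ends of
\eqref{sandwich} therefore equal $\e^\kappa+O(1/g)$. As $|\kappa|\le1/12$, this
proves \eqref{groupformula}.
\end{proof}

By Stirling's formula $v$ is of order $\sqrt d\,\e^{-d}$ in this case. In
particular, the abelian bound of Theorem~\ref{universal} has the best possible
base.

\begin{example}[\bf Weyl channels]\normalfont
Here $G=\mathsf Z_N\times\mathsf Z_N$, so $v=(N^2)!/N^{2N^2}$ up to a relative
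error of at most $N^2\e^{-2.4N^2}$. For a qutrit this gives
$9!/9^9\approx9.3666\times10^{-4}$, with a relative error below
$4\times10^{-9}$. The exact value $\frac3{32}(1-\e^{-4\pi})$ found in
\cite{SSPZ22} for $\mathsf Z_4$ shows that an exponentially small deficit in
\eqref{abelian} does occur.
\end{example}

\begin{example}[\bf Non-abelian groups]\normalfont
Dihedral groups have $\iota=g/2+O(1)$ and $r=g/4+O(1)$, so
$vg^g/g!\to\e^{1/48}$. Generalized quaternion groups have $\iota=2$ and
$r=g/4+3$, and the limit is $\e^{-1/48}$. Non-commutativity can thus either
enlarge or reduce the accessible set.
\end{example}

\section{Markovian maps among all channels}\label{sec:all}

We treat the quantum and the classical problem together. Let $\B$ be either the
algebra of all complex matrices of order $N$, or its diagonal subalgebra. Its
dimension is $n=N^2$ in the first case and $n=N$ in the second, and we put
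$m=n-1$. Throughout this section $S$ is the set of all channels on $\B$, with
$d=nm$, or of all unital channels on $\B$, with $d=m^2$. In the diagonal case
these are the stochastic and the bistochastic matrices.

The Choi matrix of a map $\Lambda$ is
$C(\Lambda)=\sum\Lambda(e_{ij})\otimes e_{ij}$, summed over the matrix units
which lie in $\B$. It is a Hermitian element of $\B\otimes\B$, of order $N^2$. In
the classical case it is the diagonal matrix listing the entries of $\Lambda$.
The correspondence is an isometry of Euclidean spaces of dimension $n^2$, and we
use it to identify them. Complete positivity means $C\ge0$, and
$\Tr C=\Tr\Lambda(I)$. The completely depolarizing channel $\Phi_*$ has $C=I/N$,
so $S$ contains a $d$-dimensional ball of radius $1/N$.

We write $X(C,H)$ for the map \eqref{gkls}, with $C=C(\Lambda)$ and $H\in\B$. In
the classical case the commutator vanishes, and for $C\ge0$ we obtain the rate
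matrices. For our four sets, the question raised in \cite{SSPZ22} about the
measure of accessible maps among Markovian ones has a short answer.

\begin{proposition}\label{full}
Almost every Markovian map in $S$ is accessible.
\end{proposition}

\begin{proof}
In the unital case, almost every $\Phi\in S$ has $1$ as a simple eigenvalue. If
such a map equals $\e^X$, then $X(I)$ is a traceless fixed point of $\Phi$ and
must vanish. So in all cases it suffices to consider generators $X\in V$. Each of
them is a limit of $(\e^{tX}-\1)/t\in W$. The boundary of the convex cone $W$ is
a null set, and so is its image under the exponential.
\end{proof}

Hence $v$ is also the probability that a uniformly random element of $S$ is
Markovian.

\begin{theorem}\label{main}
For each of the four sets $S$,
\begin{equation}
v=\exp\big[-n^2+O(n^{3/2}\log n)\big].
\end{equation}
In particular, Markovian maps fill a fraction $\exp[-N^4+O(N^3\log N)]$ of all
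quantum channels, and also of all unital quantum channels.
\end{theorem}

In the proof $n$ is large, and $a\lesssim b$ means
$a\le b\exp[O(n^{3/2}\log n)]$. A generator $X$ has an eigenvalue $\lambda_0=0$
and $m$ further eigenvalues $\lambda_1,\dots,\lambda_m$, those of its restriction
to traceless matrices. Their real parts are non-positive. Put
\begin{equation}
J_0(X)=\prod_{a,b=1}^m|E(\lambda_a,\lambda_b)| .
\end{equation}
In the unital case $V$ consists of all operators on the traceless subspace, so
$J=J_0$. Otherwise it consists of all operators into that subspace, and
$J=J_0\prod_{a\ge1}|E(\lambda_a,0)|\le J_0$.

The idea is that a typical channel $\Psi$ acts almost as $\Phi_*$. The generators
$t(\Psi-\1)$ with a given rate $t$ then occupy a volume proportional to $t^d$,
which the exponential contracts by $\e^{-td}$, and $\max_tt\e^{-t}=1/\e$. The
difficulty lies in the upper bound. It has to cover non-normal generators, with
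many different decay rates and arbitrarily large Hamiltonians.

We begin with two volume estimates. Let $\theta=\sqrt n/N$, let $\omega$ be the
$n^2$-dimensional volume of $\{C\ge0:\Tr C\le N\}$, and set
\begin{equation}
\mathcal K(t)=\{C\ge0:\ \Tr\min(C,\theta)\le tN,\ \Tr C\le4n^4\}.
\end{equation}
The minimum is applied to the eigenvalues, so that
$C=\min(C,\theta)+(C-\theta)_+$. The function $\Tr\min(C,\theta)$ is
$1$-Lipschitz in the trace norm.

\begin{lemma}\label{volumes}
(a) $\omega\lesssim\vol S$.

(b) $\vol\mathcal K(t)\lesssim(t+2/n)^{n^2}\omega$, uniformly for $0\le t\le2$.
\end{lemma}

\begin{proof}
(a) A similar comparison was used in \cite{SWZ08}. By symmetry the centroid of
$\Delta=\{C\ge0:\Tr C=N\}$ is $I/N$, and $\vol\Delta=n^2\omega$. The set $S$ is a
section of $\Delta$ through its centroid, of codimension at most $2n$. Spingarn's
inequality \cite{Sp93} states that the volume of a convex body is at most the
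volume of such a section times the volume of the projection of the body onto the
orthogonal complement. Since $\Delta$ lies in a ball of radius $N$, the second
factor is at most $(2N)^{2n}$.

(b) For $C\in\mathcal K(t)$ the matrix $(C-\theta)_+$ has norm at most $4n^4$ and
rank at most $2N/\theta$. In the quantum case a positive matrix with these bounds
is specified by $2N$ vectors in $\mathbb C^n$. In the classical case it is
specified by at most $2n^{3/2}$ positions and values. In both cases such matrices
admit a net of mesh $\delta=1/(nN)$ in the operator norm, of cardinality
$\lesssim1$. If $L$ is a point of the net closest to $(C-\theta)_+$, then
$C-L+\delta I$ is positive and has trace at most $tN+2\delta N^2=(t+2/n)N$. Thus
$\mathcal K(t)$ is covered by $\lesssim1$ translates of a set of volume
$(t+2/n)^{n^2}\omega$.
\end{proof}

The next lemma, proved in Appendix~\ref{AppA}, disposes of very large generators.

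\begin{lemma}\label{cutoff}
There is an absolute constant $c$ with the following property. Let
$h_0=n^{c\sqrt n}$, and let $W_0$ consist of those $X\in W$ which can be written
as $X(C,H)$ with $C\ge0$, $\Tr C\le2n^3$ and $\|H\|\le h_0$. Then
$\vol\exp(W\setminus W_0)\le\e^{-n^2}\vol S$.
\end{lemma}

For invertible $P,Q\in\B$ let $\Ad_P(\rho)=P\rho P^\dagger$, and let $T_{P,Q}$ be
the linear map $C(\Lambda)\mapsto C(\Ad_P\Lambda\Ad_Q)$. Since
$\det\Ad_P=|\det P|^{2n/N}$, we have
\begin{equation}\label{detT}
\det T_{P,Q}=|\det PQ|^{2n^2/N}.
\end{equation}
Consider the set
\[
\mathcal U=\{(C,H):\ C\ge I/(2nN),\ \Tr C\le3n^3,\ \|H\|\le2h_0\}.
\]
The central step, proved in Appendix~\ref{AppB}, compares the Jacobian of the
exponential with that of a rescaling which moves $C$ into $\mathcal K(1)$.

\begin{lemma}\label{key}
For every $(C,H)\in\mathcal U$ there are $P,Q\in\B$ with
$\|P^{\pm1}\|,\|Q^{\pm1}\|\le n^{O(\sqrt n)}$ such that $T=T_{P,Q}$ satisfies
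\[
\Tr\min(TC,\theta)\le N,\qquad\Tr TC\le3n^4,\qquad
J_0(X(C,H))\lesssim\e^{-n^2}\det T .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
{\sl Upper bound.} The pairs $(P,Q)$ allowed in Lemma~\ref{key} depend on at most
$4n$ real parameters. Choose among them a net of mesh $n^{-c'\sqrt n}$ and
cardinality $\lesssim1$. If the constant $c'$ is large, passing to the nearest
point of the net changes $TC$ by at most $1/n$ in the trace norm, and
$\log\det T$ by at most $1/n$. Therefore, on $\mathcal U$,
\[
J_0(X(C,H))\lesssim\e^{-n^2}\sum_{T\in\,\mathrm{net}}\det T\;
1_{\mathcal K(1+1/n)}(TC).
\]
Each term integrates over $C$ to $\vol\mathcal K(1+1/n)$, and the range of $H$
has volume $\lesssim1$. Lemma~\ref{volumes} gives
\begin{equation}\label{intU}
\int_{\mathcal U}J_0(X(C,H))\,dC\,dH\lesssim\e^{-n^2}\vol S .
\end{equation}

It remains to return to the variable $X$. Let $p(C,H)$ be the orthogonal
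projection of $X(C,H)$ onto $V$. The projection matters only in the unital case.
It preserves the restriction to traceless matrices, and hence $J_0$. The linear
map $p$ is onto $V$, and its kernel has dimension at most $3n$. It is the sum of
a contraction, coming from the term $\Lambda$ in \eqref{gkls}, and of a map of
rank at most $2n$ and norm $n^{O(1)}$. So all but $2n$ of its singular values are
at most one, and the product of the non-zero ones is at most $n^{O(n)}$.

For $X=X(C,H)\in W_0$ we add a little isotropic noise, as in \cite{WECC08}:
\[
X'=X+\tfrac1n(\Phi_*-\1)=X\big(C+I/(nN),H\big).
\]
This shifts $\lambda_1,\dots,\lambda_m$ by $-1/n$, so
$J_0(X')=\e^{-m^2/n}J_0(X)$. The intersection of $\mathcal U$ with the fibre
$p^{-1}(X')$ contains a ball of that fibre of radius $1/(2nN)$, whose volume is
at least $n^{-O(n)}$. By Fubini's theorem $\int_{W_0}J_0\,dX$ is at most
$n^{O(n)}$ times the integral in \eqref{intU}. Together with \eqref{area} and
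Lemma~\ref{cutoff}, this proves $v\lesssim\e^{-n^2}$.

{\sl Lower bound.} Let $S'$ be the set of channels in $S$ with
$\Tr(C-\theta)_+\ge\beta N$, where $\beta=c''n^{-1/2}\log n$. Take
$\delta=1/(nN)$. If $C\in S'$, $Z\perp V$ and $\|Z\|_2\le\delta$, then
$C+\delta I+Z$ belongs to $\mathcal K(1-\beta+2/n)$. The ball of such $Z$ has
volume at least $n^{-O(n)}$. Thus Lemma~\ref{volumes} gives
$\vol S'\lesssim\e^{-\beta n^2}\vol S$, which is at most $\frac12\vol S$ for a
large constant $c''$.

For $\Psi\in S\setminus S'$ the number $\Tr(C-\theta)_+^2$ is at most
$(\beta N)^2$ in the quantum case. In the classical case $C\le I$, so it is at
most $\beta N$. In both cases
\[
\|\Psi\|_2^2=\Tr C^2\le2\theta N+2\Tr(C-\theta)_+^2=O(\sqrt n\log n).
\]
Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $\Psi$ on traceless matrices. They
satisfy $|\mu_a|\le1$ and $\sum|\mu_a|^2\le\|\Psi\|_2^2$. Also
$\sum\mu_a=\Tr\Psi-1\ge-1$, because a completely positive map has non-negative
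trace. By \eqref{E} and Lemma~\ref{scalar}(b),
\[
\log J_0(\Psi-\1)\ge-m^2+m\sum_a\mu_a-O\big(m\|\Psi\|_2^2\big)
\ge-n^2-O(n^{3/2}\log n).
\]
The same lemma bounds each factor $|E(\mu_a-1,0)|$ from below by a positive
constant. The equality case of \eqref{area}, applied to $(S\setminus S')-\1$,
now gives $\e^{-n^2}\lesssim v$.
\end{proof}

\section{Classical stochastic maps}\label{classical}

In the language of Markov chains the above results read as follows.

\begin{corollary}
(a) A stochastic matrix of order $N$ with independent columns, uniformly
distributed in the probability simplex, is embeddable with probability
$\exp[-N^2+O(N^{3/2}\log N)]$.

(b) The same estimate holds for a uniformly random point of the Birkhoff polytope
$\mathcal B_N$.

(c) A uniformly random circulant stochastic matrix of order $N$ is embeddable
with probability between $(1-N\e^{-2.4N})N!/N^N$ and $N!/N^N$.
\end{corollary}

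\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{main} with $n=N$ and
Proposition~\ref{full}. Almost every circulant stochastic matrix has a simple
spectrum. Each of its logarithms commutes with it and is therefore a polynomial
in it, hence circulant. So (c) follows from \eqref{abelian} with
$G=\mathsf Z_N$.
\end{proof}

Part (b) concerns the permutation group, whose elements are far from linearly
independent. It gives the large $N$ behaviour of the ratio which was estimated
numerically for $N=3$ in \cite{SSPZ22}.

\section{Concluding remarks}\label{conclusion}

We have turned the statement that accessible maps have positive volume into
quantitative laws. In terms of the dimension $d$ of the set of channels, they say
the following.

(i) For every finite group of channels, $v^{1/d}>1/3$.

(ii) For groups of linearly independent channels, $v^{1/d}\to1/\e$. Up to a
factor $1+O(1/g)$, the volume depends on the structure of the group only through
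the number $\iota-r$.

(iii) The same limit $1/\e$ holds for quantum channels, unital quantum channels,
stochastic matrices and bistochastic matrices. Thus the volume radius of the
Markovian set is asymptotically $1/\e$ times that of the whole set.

Some questions remain open.
\begin{enumerate}
\item Find the second term of $\log v$ in Theorem~\ref{main}. We do not expect
our error term to be optimal.
\item Does $v\ge\e^{-d}$ hold for every finite group of channels? For which
linearly dependent families does $v^{1/d}$ tend to $1/\e$? Some condition is
needed, since $v\to1$ for regular polygons \cite{SSPZ22}.
\item What is the exponential rate for the larger set of channels reached by
time-dependent generators?
\end{enumerate}

\appendix

\section{Large generators; Proof of Lemma \ref{cutoff}}\label{AppA}

Write $X\in W$ in the canonical form $X(C,H)$. In the quantum case this means
that $H$ and the Kraus operators of $\Lambda$ are traceless. In the classical
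case $H=0$ and $\Lambda$ has zero diagonal. Then $\Tr\Lambda=0$ and
$\Tr X=-(n/N)\Tr C$.

If $\Tr C>2n^3$, then $0<\det\e^X<\e^{-2n^3}$. The inequality of Brudnyi and
Ganzburg \cite{BG73} states that for a real polynomial $\varphi$ of degree at
most $k$, a $d$-dimensional convex body $S$ and a measurable $U\subset S$,
\[
\sup_S|\varphi|\le\Big(\frac{4d\vol S}{\vol U}\Big)^k\sup_U|\varphi| .
\]
Take $\varphi=\det$, which has degree at most $n$ and equals one at $\1$. The
images of these generators are seen to have relative volume at most
$4d\,\e^{-2n^2}$. This settles the classical case.

In the quantum case suppose that $\Tr C\le2n^3$ and $h\le\|H\|\le2h$, where
$h\ge64n^4$. The generator differs from the normal operator $-i\ad H$ by at most
$2\Tr C\le4n^3$ in norm. By the Bauer--Fike theorem and continuity of the
eigenvalues \cite{Bh97}, the two spectra can be matched so that corresponding
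points differ by at most $2n\cdot4n^3=8n^4$.

Since $H$ is traceless, its extreme eigenvalues are at least $h$ apart. For any
three eigenvalues $\eta_j,\eta_k,\eta_l$ of $H$, one of the two extreme
eigenvalues $\eta_i$ therefore satisfies
$|(\eta_i-\eta_j)-(\eta_k-\eta_l)|\ge h/2$. This gives $N^3$ ordered pairs
$(a,b)$ with $|\lambda_a-\lambda_b|\ge h/4$, of which at most $2n$ involve the
index $0$. In the left half-plane $|E(a,b)|\le\min(1,2/|a-b|)$, so for $N\ge4$
\[
J(X)\le(8/h)^{N^3/2}.
\]
The generators under consideration are covered by $h^{O(n)}$ balls of radius
$n^{O(1)}$, while $S$ contains a ball of radius $1/N$. Their volume is thus at
most $n^{O(n^2)}h^{O(n)}\vol S$. Apply \eqref{area} and sum over $h=2^kh_0$,
$k\ge0$. For large $n$ the resulting relative volume is at most
\[
n^{O(n^2)}h_0^{-N^3/4}=n^{O(n^2)-cn^2/4},
\]
which is below $\e^{-2n^2}$ if $c$ is large. Adding the two contributions proves
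the lemma. \qed

\section{A determinant estimate; Proof of Lemma \ref{key}}\label{AppB}

Let $X=X(C,H)$ and $\epsilon=1/n$. For a map $\Theta$ write
$\Theta_{\rm s}=(\Theta+\Theta^*)/2$. Inequalities between self-adjoint maps
refer to their quadratic forms.

\subsection{Symmetrization}

We first symmetrize $X$ with respect to a stationary state. This is a standard
device in the theory of classical and quantum mixing times \cite{Fi91,TKRWV10}.

The lower bound on $C$ allows us to write $X=X_1+\frac\epsilon2(\Phi_*-\1)$,
where $X_1$ is a generator of norm at most $n^{O(\sqrt n)}$. The state
\[
\sigma=\frac\epsilon2\int_0^\infty\e^{-\epsilon t/2}\,\e^{tX_1}(I/N)\,dt
\]
satisfies $X(\sigma)=0$. For $t\le[4\sqrt N(1+\|X_1\|)]^{-1}$ we have
$\e^{tX_1}(I)\ge I/2$, and hence $\sigma\ge n^{-O(\sqrt n)}I$.

Let $\tau=\sigma^{1/2}$ and $\tilde X=\Ad_{\sigma^{-1/4}}X\Ad_{\sigma^{1/4}}$, and
define $\tilde\Lambda$ in the same way. Both $\tilde X$ and $\tilde X^*$
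annihilate $\tau$. Moreover,
$\tilde X(\rho)=\tilde\Lambda(\rho)-K\rho-\rho K^\dagger$ with
$K=\sigma^{-1/4}(\frac12\Lambda^*(I)+iH)\sigma^{1/4}$. With
$R=(K+K^\dagger)/2$ we obtain
\begin{equation}\label{Y}
Y:=\tilde X_{\rm s}=\tilde\Lambda_{\rm s}-\{R,\cdot\,\},\qquad
Y(\tau)=0,\qquad2\Tr R=\Tr C\le3n^3 .
\end{equation}

Put $q_a=\epsilon-\re\lambda_a$. We shall see in a moment that $Y\le0$. Ky Fan's
theorem and concavity of the logarithm then give
$\prod_{a=0}^mq_a\ge\det(\epsilon-Y)$. As $q_0=\epsilon\le1$,
Lemma~\ref{scalar}(a) implies
\begin{equation}\label{Jdet}
J_0(X)\le\prod_{a,b=1}^m\frac{\e^{\epsilon-1}}{\sqrt{q_aq_b}}
\le\e^{(\epsilon-1)m^2}\det(\epsilon-Y)^{-m}.
\end{equation}
It remains to bound the determinant from below.

For any completely positive $\Theta$ define
\[
R_\Theta=\int_0^\infty\e^{-u\tau}\,\Theta_{\rm s}(\tau)\,\e^{-u\tau}du\ge0,\qquad
Y_\Theta=\Theta_{\rm s}-\{R_\Theta,\cdot\,\}.
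\]
Both are additive in $\Theta$, and $R_\Theta$ is the unique matrix for which
$Y_\Theta(\tau)=0$. In particular $R=R_{\tilde\Lambda}$ and
$Y=Y_{\tilde\Lambda}$. The maps $\e^{tY_\Theta}$, $t\ge0$, are positive by the
Trotter formula. They fix $\tau>0$, so they are uniformly bounded. Since
$Y_\Theta$ is self-adjoint, it follows that $Y_\Theta\le0$. Consequently, if both
$\Theta$ and $\tilde\Lambda-\Theta$ are completely positive, then
\begin{equation}\label{order}
0\le R_\Theta\le R,\qquad Y\le Y_\Theta\le0 .
\end{equation}

\subsection{A self-consistent truncation}

By \eqref{order}, discarding a part of the jumps can only decrease the
determinant. We discard the part which is large relative to the decay rates of
what remains.

Let $D\in\B$ satisfy $\epsilon I\le D\le\epsilon I+2R$, and put
$\Lambda_D=\Ad_{D^{-1/4}}\tilde\Lambda\Ad_{D^{-1/4}}$. Let $B$ be the map with
Choi matrix $\min(C(\Lambda_D),\theta)$, and let
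$\Theta=\Ad_{D^{1/4}}B\Ad_{D^{1/4}}$. Then $\Theta$ and $\tilde\Lambda-\Theta$
are completely positive. By \eqref{order}, $D\mapsto\epsilon I+2R_\Theta$ maps the
compact convex set of such $D$ continuously into itself. By Brouwer's theorem we
may fix $D$ with
\[
D=\epsilon I+2R_\Theta .
\]
We take $P=D^{-1/4}\sigma^{-1/4}$ and $Q=\sigma^{1/4}D^{-1/4}$, so that
$TC=C(\Lambda_D)$. The required bounds on their norms follow from the bound on
$\sigma$ and from $\epsilon I\le D\le4n^3I$. With
$\mathcal D=\frac12\{D,\cdot\,\}$, Eq.~\eqref{order} becomes
\begin{equation}\label{order2}
\epsilon-Y\ge\mathcal D-\Theta_{\rm s}\ge\epsilon .
\end{equation}

Evaluate the quadratic forms of $\mathcal D-\Theta_{\rm s}\ge0$ and $-Y\ge0$ at
the matrix $D^{-1/2}$. This gives
\[
\Tr\min(TC,\theta)=\Tr B(I)\le N,\qquad
\Tr TC=\Tr\Lambda_D(I)\le2\Tr(RD^{-1})\le3n^4,
\]
which are the first two claims of the lemma.

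\subsection{The determinant}

The map $\Gamma=\mathcal D^{-1/2}\Ad_{D^{1/4}}$ is self-adjoint. The eigenvalues
of $\Gamma^2$ have the form $2\sqrt{D_iD_j}/(D_i+D_j)\le1$, where $D_i$ are the
eigenvalues of $D$. Furthermore,
\[
\Gamma^2=\int_0^\infty\Ad_{D^{1/2}\e^{-uD/2}}\,du
\]
is completely positive and unital, so $C(\Gamma^2)\ge0$ has trace $N$. Consider
\[
Z=\mathcal D^{-1/2}\Theta_{\rm s}\mathcal D^{-1/2}=\Gamma B_{\rm s}\Gamma .
\]
Since $0\le C(B)\le\theta I$, $\Tr C(B)\le N$ and $\theta N=\sqrt n$, we have
\[
\Tr Z=\Tr\big[C(\Gamma^2)C(B)\big]\le\sqrt n,\qquad
\Tr Z^2\le\|B\|_2^2=\Tr C(B)^2\le\sqrt n .
\]
By \eqref{order2}, every eigenvalue $z$ of $Z$ obeys
$1-z\ge\epsilon/\|D\|\ge1/(4n^4)$. In this range
$\log(1-z)\ge-z-O(\log n)z^2$, as one checks separately for $z\le\frac12$ and
$z>\frac12$. Hence $\log\det(1-Z)\ge-O(\sqrt n\log n)$. Finally,
$\det\mathcal D\ge\det\Ad_{D^{1/2}}=(\det D)^{n/N}$, because $\Gamma^2\le1$.
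Combining these facts with \eqref{order2}, we arrive at
\[
\det(\epsilon-Y)\ge\det\mathcal D\,\det(1-Z)
\ge(\det D)^{n/N}\,\e^{-O(\sqrt n\log n)}.
\]

Insert this into \eqref{Jdet}. As $(\det D)^{n/N}\le(4n^3)^n$, the exponent $m$
may be replaced by $n$, and
\[
J_0(X)\lesssim\e^{-n^2}(\det D)^{-n^2/N}=\e^{-n^2}\det T .
\]
The last equality follows from \eqref{detT} and $\det PQ=(\det D)^{-1/2}$. \qed

\end{document}
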